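\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{times,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\aut}{\mathfrak{aut}_{CR}}
\newcommand{\ov}{\overline}
\newcommand{\wL}{\widehat L}

\begin{document}

\title[Equivalence to totally nondegenerate CR models]{Equivalence to totally nondegenerate CR models\\ and Beloshapka's maximum conjecture\\ by two linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


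\begin{abstract}
We give an elementary proof of Sabzevari's theorem that the biholomorphic equivalence problem to a totally nondegenerate model of CR dimension one and codimension $k>1$ reduces to an $\{e\}$-structure in real dimension $3+k$ or $4+k$, and of Beloshapka's maximum conjecture for these models. We compute how two functions attached to a generator $L$ of $T^{1,0}$ change when $L$ is rescaled: the divergence of $L$, and one coefficient of an iterated bracket $[L,[L,\ldots,[L,\ov L]]]$. The result is a linear system of size two, which is nonsingular as soon as $k>1$. Neither Tanaka's prolongation theory nor the structure theory of Lie algebras is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec-intro}

Total nondegeneracy is defined by comparison with the free Lie algebra on two letters $h_1,h_2$. By a {\sl word} we mean a formal iterated bracket $\eta$ of these letters, single letters included. If $h_1$ occurs $p_\eta$ times and $h_2$ occurs $q_\eta$ times, the {\sl length} of $\eta$ is $|\eta|:=p_\eta+q_\eta$. Let ${\sf m}_\ell$ be the dimension of the subspace of the free Lie algebra spanned by the words of length $\ell$. Thus ${\sf m}_1=2$, ${\sf m}_2=1$ and ${\sf m}_3=2$.

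Let $M\subset\C^{1+k}$ be a real analytic generic submanifold of CR dimension one, so that $\dim_\R M=2+k$. A {\sl generator} is a nowhere vanishing local section $K$ of $T^{1,0}M$. We write $K_\eta$ for the vector field obtained from $\eta$ by substituting $h_1=K$ and $h_2=\ov K$. Let $D_\ell$ be the module of combinations, with function coefficients, of the fields $K_\eta$ with $|\eta|\leqslant\ell$, and put $D_0:=0$.

\begin{Definition}
The manifold $M$ is {\sl totally nondegenerate of length $\rho$} if the $D_\ell$ have constant rank, $D_\ell/D_{\ell-1}$ has rank ${\sf m}_\ell$ for every $\ell<\rho$, and $D_{\rho-1}\neq D_\rho=\C\otimes TM$.
\end{Definition}

In particular, $\rho\geqslant3$ if and only if $k\geqslant2$. Beloshapka \cite{Bel} attached to these manifolds weighted homogeneous polynomial {\sl models} $M_k$, which we recall in Section \ref{sec-models}. The germs at $0$ of holomorphic vector fields whose real parts are tangent to $M_k$ form a Lie algebra $\aut(M_k)$. The weights split it into a negative part $\g_-$, a part $\g_0$ of weight zero and a positive part $\g_+$.

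\begin{Conjecture}[Beloshapka's maximum conjecture; see {\cite[\S1]{Sab}}]
For a totally nondegenerate model of length $\rho\geqslant3$ one has $\g_+=0$.
\end{Conjecture}

\begin{Convention}
Throughout, the CR dimension is one, $k\geqslant2$, and all objects are real analytic. A real analytic CR function on a generic submanifold has a unique local holomorphic extension \cite[\S1.7]{BER}. We therefore identify local biholomorphic equivalences with CR diffeomorphisms, and elements of $\aut(M_k)$ with real vector fields on $M_k$ whose flows are CR.
\end{Convention}

The conjecture was confirmed for $\rho=3$ by Gammel and Kossovskiy \cite{GK}, and in CR dimension one for $k\leqslant13$ by Mamai \cite{Mam}. Sabzevari \cite{Sab} treated all $k$ in CR dimension one. He applied Cartan's method to the full triangular structure group and extracted a solvable subsystem of the normalization equations by a weight analysis. His results are the following two theorems, which we state in the form proved below.

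\begin{Theorem}[cf.\ Theorem \ref{thm-main}]
\label{thm-A}
The biholomorphic equivalence problem to $M_k$ reduces to the equivalence problem for canonical $\{e\}$-structures on principal $G$-bundles of real dimension $3+k$ or $4+k$, where $G\subset\C^*$ is a subgroup determined by $M_k$. The bundle of the model itself is $M_k\times G$, and its structure equations have constant coefficients.
\end{Theorem}

\begin{Theorem}[cf.\ Theorem \ref{thm-rigid}]
\label{thm-B}
One has $\aut(M_k)=\g_-\oplus\g_0$, where $\dim\g_-=2+k$ and $\g_0$ is Abelian of dimension $1$ or $2$.
\end{Theorem}

The shorter proofs known to us go through Tanaka's theory \cite{Tan}. Medori and Nacinovich \cite[\S5.6]{MN} had shown that the relevant prolongation has no positive part; see \cite{Sab2,Gr} for the connection with the conjecture. Sabzevari gave a second proof by Tanaka's methods in \cite{Sab3}. The conjecture was then settled in all CR dimensions by Sabzevari and Spiro \cite{SS} and by Gregorovi\v c \cite{Gr}. Rigidity in CR dimension one is also a case of the theorem of Cowling and Ottazzi on conformal maps of Carnot groups \cite{CO}, which rests on a graded Levi decomposition.

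The most economical treatment that we know is Kruglikov's \cite[\S3]{Kr}, which covers all bracket generating structures of CR dimension one. He shows that the prolongation is finite dimensional, places its positive part in a semisimple subalgebra of rank at most two, and goes through the possible subalgebras. The parallelism, in fact a Cartan connection, then comes from Tanaka's geometric prolongation and a choice of complements in the Spencer complex.

Our proof replaces both the algebraic and the geometric prolongation by the Leibniz rule. The idea is already visible on the model, which has a standard generator $L$. An automorphism sends $L$ to $aL$ for some function $a$. Put $t_1=La/a$ and $t_2=L\ov a/\ov a$. The field $L$ is divergence free, and this forces
\[
(Q-2)\,t_1+Q\,t_2=0,
\]
where $Q$ is the sum of the weights of the real coordinates. If $s$ is the largest integer with $({\rm ad}\,L)^s\,\ov L\neq0$, then the relation $({\rm ad}\,L)^{s+1}\,\ov L=0$ forces
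\[
s\,t_1+2\,t_2=0.
\]
Since $s\geqslant2$, these equations are independent. So $a$ is constant, which is the rigidity. On a curved manifold the same equations acquire right-hand sides, and their solution defines the parallelism. Apart from the extension of CR functions recalled above, the only theorem we quote is that of Frobenius.

The theorems are not new, and several ingredients are borrowed. Our bundle is Tanaka's bundle of graded frames \cite{Tan}. The volume for which we take the divergence is, up to a constant, Popp's volume (see \cite{BR}). The unknowns $t_1,t_2$ correspond to two of the absorption parameters in \cite[\S5]{Sab}. An algebraic form of the second equation appears in Warhurst's computation for free Lie algebras \cite{War} and in \cite[\S3]{Sab3}. Canonical frames made of brackets of a few normalized fields are used by Doubrov and Zelenko \cite{DZ}. What we have not seen elsewhere is that the divergence and a single bracket coefficient already give the complete normalization, for all $k$ at once.

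The paper is organized as follows. Section \ref{sec-models} constructs a frame on the model, and Section \ref{sec-group} introduces the structure group. Section \ref{sec-torsion} derives the two equations. Theorems \ref{thm-A} and \ref{thm-B} are proved in Sections \ref{sec-prolong} and \ref{sec-conj}. Appendix \ref{appendix} contains examples of length four.

\section{Beloshapka's models}
\label{sec-models}

Give the coordinates $(z,w_1,\ldots,w_k)$ of $\C^{1+k}$ weights $[z]=1$ and $[w_j]\geqslant2$, and give $\ov z$ and $u_j:={\rm Re}\,w_j$ the weights of $z$ and $w_j$. A model is a totally nondegenerate submanifold of the form
\[
M_k:\qquad {\rm Im}\,w_j=\Phi_j(z,\ov z,u)\qquad(j=1,\ldots,k),
\]
where $\Phi_j$ is a real polynomial, homogeneous of weight $[w_j]$, in the variables of weight less than $[w_j]$. Beloshapka imposes further normalizations on the $\Phi_j$, which we do not need. We fix a model, of length $\rho\geqslant3$, and use $(z,\ov z,u)$ as coordinates on it. The field $\partial_x$ has weight $-[x]$.

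The generator annihilating $\ov z$ and all $\ov w_j=u_j-i\Phi_j$, with $Lz=1$, is
\begin{equation}
\label{L}
L=\partial_z+\sum_jA_j\,\partial_{u_j},\qquad A_j=i\,L\Phi_j.
\end{equation}
This determines the $A_j$ recursively and shows that $A_j$ is a homogeneous polynomial of weight $[w_j]-1$. Hence $L_\eta$ is homogeneous of weight $-|\eta|$. In particular, its coefficient along $\partial_x$ is zero if $[x]<|\eta|$ and constant if $[x]=|\eta|$.

Let $\n_\ell$ be the $\C$-span of the fields $L_\eta$ with $|\eta|=\ell$. Define words $y_0:=h_2$ and $y_{j+1}:=[h_1,y_j]$, so that $|y_j|=j+1$.

\begin{Proposition}
\label{prop-frame}
There is a largest integer $s$ with $L_{y_s}\neq0$, and $s\geqslant2$. There is a set $W$ of $2+k$ words, containing $h_1,y_0,\ldots,y_s$, such that the fields $L_\omega$, $\omega\in W$, form a frame of $\C\otimes TM_k$ with constant determinant, and such that for every word $\eta$
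\begin{equation}
\label{constants}
L_\eta=\sum_{\omega\in W,\ |\omega|=|\eta|}c_\eta^\omega\,L_\omega\qquad\text{with }\ c_\eta^\omega\in\C.
\end{equation}
\end{Proposition}

\begin{proof}
Let $V_\ell\subset\C\otimes T_0M_k$ be spanned by the $\partial_x$ with $[x]=\ell$. Evaluation at $0$ maps $\n_\ell$ into $V_\ell$. Since $D_\rho=\C\otimes TM_k$, all these maps are onto, and $V_\ell=0$ for $\ell>\rho$. They are also injective. For $\ell<\rho$ this holds because $\dim\n_\ell\leqslant{\sf m}_\ell=\dim V_\ell$. For $\ell\geqslant\rho$ it holds because the fields in $\n_\ell$ have constant coefficients.

Thus $\n_\ell=0$ for $\ell>\rho$, and $s$ exists. If $L_{y_2}$ vanished, so would its conjugate. These two fields span $\n_3$, which is nonzero since $\rho\geqslant3$. Hence $s\geqslant2$.

The fields $L,L_{y_0},\ldots,L_{y_s}$ are linearly independent, so we can complete them to a basis $(L_\omega)_{\omega\in W}$ of $\bigoplus_\ell\n_\ell$. This gives \eqref{constants}. The coefficient matrix of this basis is block triangular, with constant invertible diagonal blocks.
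\end{proof}

We fix $W$, let $\omega$ always range over $W$, and put $Q:=\sum_\omega|\omega|$.

\section{Adapted generators and the structure group}
\label{sec-group}

Let $M$ be any CR manifold of CR dimension one and real dimension $2+k$.

\begin{Lemma}
\label{lem-leibniz}
If $K$ is a generator and $a$ is a nowhere vanishing function, then
\[
(aK)_\eta\equiv a^{p_\eta}\,\ov a^{\,q_\eta}K_\eta\mod D_{|\eta|-1}.
\]
In particular, the modules $D_\ell$ do not depend on $K$.
\end{Lemma}

\begin{proof}
The rule $[fX,gY]=fg[X,Y]+f\,X(g)\,Y-g\,Y(f)\,X$ gives $[D_i,D_j]\subset D_{i+j}$. For $X\in D_i$ and $Y\in D_j$ with $i,j\geqslant1$, it also gives $[fX,gY]\equiv fg[X,Y]$ modulo $D_{i+j-1}$. The claim follows by induction on $|\eta|$.
\end{proof}

\begin{Definition}
\label{def-adapted}
A generator $K$ is {\sl adapted} if the fields $K_\omega$ form a frame of $\C\otimes TM$ and, for every word $\eta$,
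\[
K_\eta\equiv\sum_{|\omega|=|\eta|}c_\eta^\omega\,K_\omega\mod D_{|\eta|-1}.
\]
We say that $M$ is {\sl of type $M_k$} if it has an adapted generator near each point.
\end{Definition}

For adapted $K$, the fields $K_\omega$ with $|\omega|\leqslant\ell$ form a frame of $D_\ell$. The generator $L$ is adapted, and CR diffeomorphisms preserve adaptedness. So only manifolds of type $M_k$ can be locally equivalent to $M_k$.

\begin{Remark}
Deciding the type involves no differential equation. Suppose that $M$ is totally nondegenerate. By Lemma \ref{lem-leibniz}, whether the $K_\omega$ form a frame does not depend on $K$. If they do, write $K_\eta\equiv\sum_{|\omega|=|\eta|} f_\eta^\omega K_\omega$ modulo $D_{|\eta|-1}$. Then $aK$ is adapted exactly when the values of $a$ satisfy the finitely many equations $(a/\ov a)^{p_\eta-p_\omega}f^\omega_\eta=c^\omega_\eta$.
\end{Remark}

Now let $K$ be adapted. By Lemma \ref{lem-leibniz}, $aK$ is adapted if and only if $a$ takes its values in the {\sl structure group}
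\begin{equation}
\label{G}
G:=\big\{a\in\C^*:\ a^{p_\eta}\,\ov a^{\,q_\eta}=a^{p_\omega}\,\ov a^{\,q_\omega}\ \text{ whenever }c_\eta^\omega\neq0\big\}.
\end{equation}
As $|\eta|=|\omega|$ here, we have $G=\{a:(a/\ov a)^d=1\}$, where $d\geqslant0$ is the greatest common divisor of the corresponding integers $p_\eta-p_\omega$. If $d=0$, then $G=\C^*$. Otherwise $G$ is a finite union of rays and $\dim G=1$.

For $M$ of type $M_k$, the values of the adapted generators thus form a principal $G$-bundle
\[
\pi:P(M)\longrightarrow M,\qquad P(M)\subset T^{1,0}M,
\]
of real dimension $3+k$ or $4+k$. Each adapted $K$ trivializes it by $(x,a)\mapsto aK(x)$. In particular, $P(M_k)=M_k\times G$.

\section{Two torsion coefficients}
\label{sec-torsion}

We attach two functions to an adapted generator $K$. The first is the divergence of $K$ with respect to the positive density that equals $1$ on the frame $(K_\omega)$. In real coordinates in which $K=\sum K^i\partial_i$, it reads
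\[
\delta(K):=\sum_i\partial_iK^i-K\big(\log|\det(K_\omega)|\big).
\]
The second is
\[
\tau(K):=\text{the coefficient of $K_{y_s}$ in the expansion of $K_{y_{s+1}}$ in the frame $(K_\omega)$}.
\]
Both definitions are invariant under CR diffeomorphisms. On the model,
\begin{equation}
\label{flat}
\delta(L)=\tau(L)=0.
\end{equation}
Indeed, $\det(L_\omega)$ is constant, the coefficient $A_j$ in \eqref{L} has too small a weight to involve $u_j$, and $L_{y_{s+1}}=0$.

\begin{Lemma}
\label{lem-key}
Let $K$ be adapted, let $a$ be a $G$-valued function, and put $t_1:=Ka/a$ and $t_2:=K\ov a/\ov a$. Then
\begin{align}
\delta(aK)&=a\,\Big(\delta(K)-\tfrac12\big((Q-2)\,t_1+Q\,t_2\big)\Big),\label{delta}\\
\tau(aK)&=a\,\Big(\tau(K)+\tfrac{s+1}2\big(s\,t_1+2\,t_2\big)\Big).\label{tau}
\end{align}
\end{Lemma}

\begin{proof}
By Lemma \ref{lem-leibniz}, the change of frame from $(K_\omega)$ to $((aK)_\omega)$ is triangular, and it multiplies $|\det|$ by $|a|^Q$. Hence
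\[
\delta(aK)=a\,\delta(K)+Ka-a\,K(\log|a|^Q),
\]
which is \eqref{delta}.

Next, we claim that for $j\geqslant1$, modulo the fields $K,K_{y_0},\ldots,K_{y_{j-2}}$,
\begin{equation}
\label{string}
(aK)_{y_j}\equiv a^j\,\ov a\,\big(K_{y_j}+b_j\,K_{y_{j-1}}\big),\qquad b_j:=\tbinom j2\,t_1+j\,t_2.
\end{equation}
For $j=1$ this says that $[aK,\ov a\ov K]\equiv a\ov a\,([K,\ov K]+t_2\ov K)$ modulo $K$. Bracketing \eqref{string} with $aK$ gives the same formula for $j+1$, because $K(a^j\ov a)=a^j\ov a\,(jt_1+t_2)$ and $b_{j+1}=b_j+jt_1+t_2$.

Take $j=s+1$. The neglected fields lie in $D_s$. Moreover $K_{y_{s+1}}\in D_{s+1}$, since $K$ is adapted and $L_{y_{s+1}}=0$. So \eqref{string} is an identity in $D_{s+1}/D_s$. By Lemma \ref{lem-leibniz}, passing from $K$ to $aK$ only rescales each element of the frame $(K_\omega)_{|\omega|=s+1}$ of this quotient, and $K_{y_s}$ is multiplied by $a^s\ov a$. Therefore $\tau(aK)=a\,(\tau(K)+b_{s+1})$, which is \eqref{tau}.
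\end{proof}

Call an adapted generator {\sl normal at $x$} if $\delta$ vanishes at $x$ and, in case $G=\C^*$, also $\tau$ vanishes at $x$.

\begin{Proposition}
\label{prop-normal}
For adapted $K$ there are two combinations $\lambda_1,\lambda_2$ of $\delta(K)$ and $\tau(K)$, with constant coefficients, such that for every $G$-valued function $a$
\[
aK\text{ is normal at }x\quad\Longleftrightarrow\quad t_1(x)=\lambda_1(x)\ \text{ and }\ t_2(x)=\lambda_2(x).
\]
Every $\xi\in P(M)$ is the value of an adapted generator that is normal at $\pi(\xi)$.
\end{Proposition}

\begin{proof}
If $G=\C^*$, normality is a linear system for $(t_1,t_2)$ by Lemma \ref{lem-key}. Since $s\geqslant2$, it is nonsingular:
\begin{equation}
\label{det}
\det\begin{pmatrix}Q-2&Q\\ s&2\end{pmatrix}=-\big((s-2)\,Q+4\big)\neq0.
\end{equation}
If $\dim G=1$, then $a/\ov a$ is locally constant, so $t_1=t_2$. In this case \eqref{delta} gives $\lambda_1=\lambda_2=\delta(K)/(Q-1)$.

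For the last assertion, let $\xi=a_0K(x)$. Take $a=a_0e^f$, where $f(x)=0$, $Kf(x)=\lambda_1(x)$ and $K\ov f(x)=\lambda_2(x)$. Such an $f$ exists because $K$ and $\ov K$ are independent, and it can be chosen real when $\lambda_1=\lambda_2$.
\end{proof}

\begin{Remark}
The Heisenberg sphere ($k=1$) has $s=1$ and $Q=4$, so the determinant \eqref{det} vanishes. This is exactly where the hypothesis $\rho\geqslant3$ is needed.
\end{Remark}

\section{Prolongation and structure equations}
\label{sec-prolong}

Let $M$ be of type $M_k$, let $\xi\in P(M)$ and put $x=\pi(\xi)$. Choose an adapted generator $K'$, normal at $x$, with $K'(x)=\xi$. Regard it as a section of $P(M)$, and lift $\xi$ by the complexified differential of this section:
\[
\wL(\xi):=dK'_x(\xi)\in\C\otimes T_\xi P(M).
\]
In the trivialization given by an adapted $K$, the section $K'=aK$ is the graph of $a$. So Proposition \ref{prop-normal} yields
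\begin{equation}
\label{lift}
\wL=a\,\big(K+\lambda_1\,a\,\partial_a+\lambda_2\,\ov a\,\partial_{\ov a}\big).
\end{equation}
The definition does not involve $K$, and formula \eqref{lift} does not involve $K'$. Thus $\wL$ is a well-defined analytic vector field on $P(M)$, with $d\pi(\wL(\xi))=\xi$. The action of $G$ supplies the real vertical fields
\[
E:=a\,\partial_a+\ov a\,\partial_{\ov a}\qquad\text{and, if $G=\C^*$,}\qquad R:=i\,(a\,\partial_a-\ov a\,\partial_{\ov a}).
\]
When $\dim G=1$, every mention of $R$ below is to be omitted.

\begin{Lemma}
The fields $\wL_\omega$, $E$, $R$ form a frame of $\C\otimes TP(M)$.
\end{Lemma}

\begin{proof}
In a trivialization, let $\widehat D_\ell$ be the module spanned by $E$, $R$ and the $K_\eta$ with $|\eta|\leqslant\ell$. Then $[\widehat D_i,\widehat D_j]\subset\widehat D_{i+j}$ for $i,j\geqslant0$, and $\wL\equiv aK$ modulo $\widehat D_0$. The induction of Lemma \ref{lem-leibniz} gives $\wL_\omega\equiv a^{p_\omega}\ov a^{\,q_\omega}K_\omega$ modulo $\widehat D_{|\omega|-1}$. So our fields are obtained from the frame $K_\omega,E,R$ by an invertible triangular matrix.
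\end{proof}

This frame is our $\{e\}$-structure. As in \cite{Sab}, we keep it in complex form.

On the model, \eqref{flat} and \eqref{lift} give $\wL=aL$, and hence $\wL_\omega=a^{p_\omega}\ov a^{\,q_\omega}L_\omega$. By \eqref{constants} and \eqref{G}, the brackets of the frame are
\begin{equation}
\label{brackets}
\begin{gathered}
{}[\wL_{\omega'},\wL_{\omega''}]=\sum_\omega c^\omega_{[\omega',\omega'']}\,\wL_\omega,\qquad[E,R]=0,\\
[E,\wL_\omega]=|\omega|\,\wL_\omega,\qquad[R,\wL_\omega]=i\,(p_\omega-q_\omega)\,\wL_\omega.
\end{gathered}
\end{equation}
In terms of the forms $\Gamma^\omega$ dual to the $\wL_\omega$ and of $\alpha:=-da/a$, which is real when $\dim G=1$, these are the constant structure equations of \cite{Sab}:
\[
d\Gamma^\omega=(p_\omega\,\alpha+q_\omega\,\ov\alpha)\wedge\Gamma^\omega-\tfrac12\sum_{\omega',\omega''}c^\omega_{[\omega',\omega'']}\,\Gamma^{\omega'}\wedge\Gamma^{\omega''},\qquad d\alpha=0.
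\]

\begin{Theorem}
\label{thm-main}
A CR manifold that is locally equivalent to $M_k$ is of type $M_k$. For manifolds $M,M'$ of type $M_k$, the bundles $P(M),P(M')$ have real dimension $2+k+\dim G\in\{3+k,\,4+k\}$, and the following hold.
\begin{itemize}
\item[(i)] The germs of diffeomorphisms $P(M)\to P(M')$ that preserve the $\{e\}$-structures are exactly the lifts $\xi\mapsto dh(\xi)$ of local CR diffeomorphisms $h:M\to M'$.
\item[(ii)] $M$ is locally equivalent to $M_k$ if and only if its $\{e\}$-structure satisfies \eqref{brackets}. In that case, for each $\xi\in P(M)$ there is exactly one germ of CR diffeomorphism $h:(M_k,0)\to(M,\pi(\xi))$ with $dh(L(0))=\xi$, and it depends analytically on $\xi$.
\end{itemize}
\end{Theorem}

\begin{proof}
The assertions preceding (i) were shown in Section \ref{sec-group}.

(i) A CR diffeomorphism preserves adapted and normal generators, and its lift commutes with $G$. So the lift preserves $\wL$, $E$, $R$, and with them the whole frame. Conversely, let $F$ preserve the frames. As it preserves the vertical fields, it locally covers a diffeomorphism $h$. Projecting $F_*\wL=\wL'$ to $M'$ gives $dh(\xi)=F(\xi)\in T^{1,0}M'$. Hence $h$ is CR and $F$ is its lift.

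(ii) Necessity follows from (i). Conversely, suppose that \eqref{brackets} holds on $P(M)$. On $P(M_k)\times P(M)$, consider the sums of corresponding fields of the two frames. Their $\C$-span is a Lie algebra. It is stable under conjugation, because it is generated by the sum of the two fields $\wL$, by the conjugate of this sum, and by real fields. These sums therefore span the complexification of a real involutive distribution, which projects isomorphically to both factors.

By the Frobenius theorem, its leaves are locally the graphs of frame-preserving diffeomorphisms, and every such graph lies locally in a leaf. Take the leaf through $(L(0),\xi)$, which depends analytically on $\xi$, and apply (i).
\end{proof}

\section{Proof of Beloshapka's maximum conjecture}
\label{sec-conj}

\begin{Lemma}
\label{lem-constant}
If $h$ is a CR diffeomorphism between connected open subsets of $M_k$, then $h_*L=aL$ for a constant $a\in G$.
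\end{Lemma}

\begin{proof}
The generator $h_*L=aL$ is adapted, so $a$ is $G$-valued. By \eqref{flat} and invariance, it is normal at every point. For $K=L$ we have $\lambda_1=\lambda_2=0$, so Proposition \ref{prop-normal} gives $La=L\ov a=0$. Thus $L$ and $\ov L$ annihilate $a$, and so does the whole frame $(L_\omega)$.
\end{proof}

\begin{Theorem}
\label{thm-rigid}
For a model $M_k$ of length $\rho\geqslant3$ one has
\[
\aut(M_k)=\g_{-\rho}\oplus\cdots\oplus\g_{-1}\oplus\g_0,
\]
where $\dim\g_-=2+k$ and $\g_0$ is Abelian of dimension $\dim G\in\{1,2\}$. The group of germs of automorphisms fixing $0$ is isomorphic to $G$, and all its elements are weight-preserving polynomial maps.
\end{Theorem}

\begin{proof}
Let $X\in\aut(M_k)$. Lemma \ref{lem-constant}, applied to the flow of $X$, gives $[X,L]=\mu L$, where $\mu$ is a constant in the Lie algebra of $G$, which is $\R$ or $\C$. Expand $X=\sum_{j\geqslant-\rho}X_j$ into real homogeneous fields of weight $j$. Since $L$ is homogeneous,
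\[
[X_0,L]=\mu L\qquad\text{and}\qquad[X_j,L]=0\quad(j\neq0).
\]
So every $X_j$ belongs to $\aut(M_k)$.

A real field commuting with $L$ commutes with all $L_\omega$. It is then invariant under the flows of their real and imaginary parts, so it is zero if it vanishes at $0$. As $X_j(0)=0$ for $j\geqslant0$, we conclude that $X_j=0$ for all $j>0$. That is, $\g_+=0$.

The same observation shows that the maps $X\mapsto X(0)$ on $\g_-$ and $X\mapsto\mu$ on $\g_0$ are injective. A commutator has $\mu=0$ by the Jacobi identity, so $\g_0$ is Abelian. Both maps are also onto. Indeed, by Theorem \ref{thm-main}(ii), each curve $(x(t),a(t))$ in $M_k\times G$ through $(0,1)$ gives a family of automorphisms $h_t$ with $h_t(0)=x(t)$ and $h_{t*}L=a(t)L$. Its derivative at $t=0$ is an element of $\aut(M_k)$ with $X(0)=\dot x(0)$ and $\mu=-\dot a(0)$.

Finally, by Lemma \ref{lem-constant} and Theorem \ref{thm-main}(ii), the map $h\mapsto a$ is an isomorphism from the isotropy group at $0$ onto $G$. So this group is commutative. It contains the weighted dilations, and a holomorphic germ commuting with them is a weight-preserving polynomial map.
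\end{proof}

\begin{Remark}
The automorphisms of weight zero are the ones called linear in \cite{Sab}. Since we have not normalized the $\Phi_j$, they may be nonlinear in our coordinates, but H.~Cartan's averaging argument removes this. Let $h_a$ be the isotropy element corresponding to $a\in G$, and put
\[
F:=\int_{\{a\in G:\ |a|=1\}}dh_a(0)^{-1}\circ h_a\;da,
\]
with the normalized Haar measure. Then $F$ is a weight-preserving polynomial change of coordinates with $dF(0)={\rm id}$, and $F\circ h_b=dh_b(0)\circ F$ for all $b\in G$. In the new coordinates, every automorphism fixing the origin is linear.
\end{Remark}

\appendix
\section{Examples in length four}
\label{appendix}

When the $\Phi_j$ do not depend on $u$, formula \eqref{L} gives
\[
[L,\ov L]=-2i\sum_j\partial_z\partial_{\ov z}\Phi_j\;\partial_{u_j},
\]
and each further bracket with $L$ or $\ov L$ differentiates the coefficients by $\partial_z$ or $\partial_{\ov z}$. So $s$ and $G$ can be read off from the equations. In all three examples we take
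\[
\Phi_1=z\ov z,\qquad\Phi_2=2\,{\rm Re}\,z^2\ov z,\qquad\Phi_3=2\,{\rm Im}\,z^2\ov z.
\]

First add $\Phi_4=2\,{\rm Re}\,z^3\ov z$, $\Phi_5=2\,{\rm Im}\,z^3\ov z$ and $\Phi_6=z^2\ov z^2$. This is the model $M_6$ treated in the appendix of \cite{Sab}. The brackets of length four with $(p,q)=(3,1),(2,2),(1,3)$ are independent, so $G=\C^*$, $s=3$ and $Q=22$. The whole normalization consists of the equations
\[
20\,t_1+22\,t_2=0,\qquad3\,t_1+2\,t_2=0,
\]
and $\dim\aut(M_6)=10$.

If we add only $\Phi_4=z^2\ov z^2$, only the brackets with $(p,q)=(2,2)$ survive in length four. Then $G=\C^*$, $s=2$, $Q=14$ and $\dim\aut(M_4)=8$.

If we add only $\Phi_4=2\,{\rm Re}\,z^3\ov z$, the brackets with $(p,q)=(3,1)$ and $(1,3)$ are proportional, and those with $(p,q)=(2,2)$ vanish. Then $d=2$, $G=\R^*\cup i\,\R^*$ and $\dim\aut(M_4)=7$. The element $a=i$ corresponds to the automorphism $(z,w)\mapsto(iz,w_1,-w_3,w_2,-w_4)$.

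\end{document}
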